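\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\title{A short proof of decay in the forbidden region\\ for Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Deleporte's theorem on the decay of
eigenfunctions of Toeplitz operators with bounded measurable symbols. The
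only input is the unweighted H\"ormander inequality; the Szeg\H{o} kernel
plays no role. The proof also improves the bound at fixed distance from the
allowed region to $O(\exp(-cN^{1/2}))$, from $O(\exp(-cN^{1/4}))$ for
$C^{1,1}$ metrics and $O(\exp(-cN^{1/3}))$ for analytic ones. A variant
covers Lipschitz symbols, low-energy states and large spin systems.
\end{abstract}

\section{Introduction}

A semiclassical eigenfunction should carry very little mass in the part of
phase space that is classically forbidden at its energy. In Toeplitz
quantization this question makes sense for any bounded symbol, including
discontinuous ones, for which there is no symbolic calculus. Deleporte
\cite{Del} showed that the mass is then still exponentially small in a power
of the semiclassical parameter. The purpose of this article is to prove that
result by a much shorter argument.

Throughout, $(M,\omega,J)$ is a compact, connected, quantizable K\"ahler
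manifold of regularity $C^{1,1}$ (or better), and $L\to M$ is a Hermitian
holomorphic line bundle with curvature $i\Theta(L)=2\pi\omega$. We write
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and scalar
product, $\HN=H^0(M,L^{\otimes N})$ for the finite-dimensional space of
holomorphic sections, and $S_N$ for the orthogonal (Szeg\H{o}) projector onto
$\HN$. A symbol $f\in L^{\infty}(M,\R)$ defines the \emph{Toeplitz operator}
$T_N(f)u=S_N(fu)$ on $\HN$. Thus, for $u\in\HN$, the equation
$T_N(f)u=\lambda u$ means that
\begin{equation}\label{eq:eigen}
  \langle (f-\lambda)u,\sigma\rangle=0\qquad\text{for every }\sigma\in\HN.
\end{equation}

Our main estimate involves two constants $A$ and $N_0$, which depend only on
the geometry. They are those of the H\"ormander inequality
(Proposition~\ref{prop:gap}).

\begin{theorem}\label{thm:main}
  Let $N\geq N_0$ and $f\in L^{\infty}(M,\R)$, and let $u\in\HN$ satisfy
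  $\|u\|=1$ and $T_N(f)u=\lambda u$. Let $K\geq\|f-\lambda\|_{L^\infty}$ and
  $0<\epsilon\leq K$. Then, with $U=\{f<\lambda+\epsilon\}$,
  \[
    \int_M\exp\left(\frac{1}{3A}\sqrt{\frac{N\epsilon}{K}}\,
      \dist(x,U)\right)|u(x)|^2\dd x\leq\frac{8K}{\epsilon}.
  \]
\end{theorem}

This contains the main theorem of \cite{Del}, which reads as
follows.\footnote{We follow the numbering of the arXiv version of \cite{Del}.
In its Theorems~1 and~2, the inequality on $f$ in the definition of $W$ is
printed in the opposite direction. This is a misprint: for constant $f$ it
would give $W=M$, and the proofs, like the comment after Theorem~1, concern
the distance to a sublevel set. Replacing $f$ with $-f$ gives the
corresponding estimate away from $\{f\geq\lambda-\epsilon\}$.}

\begin{cor}[{\cite[Theorem 1]{Del}}]\label{cor:Del}
  Set $\alpha=\frac12$, or $\alpha=1$ if $(M,\omega,J)$ is real-analytic. Fix
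  $f\in L^\infty(M,\R)$ and $\delta>0$. There are $C,c>0$ with the following
  property. If $N\geq N_0$, if $\epsilon>CN^{-\frac14+\delta}$, and if $u$ is
  a normalised eigenfunction of $T_N(f)$ with eigenvalue $\lambda$, then
  \[
    \|u\|^2_{L^2(W)}\leq\frac{C}{\epsilon}
    \exp\left(-c(N\epsilon^4)^{\frac{\alpha}{2\alpha+1}}\right),
    \qquad W=\{x:\dist(x,\{f\leq\lambda+\epsilon\})>\epsilon\}.
  \]
\end{cor}

In fact we obtain $(N\epsilon^3)^{1/2}$ in the exponential, without any use
of analyticity. The decay therefore persists down to
$\epsilon=N^{-\frac13+\delta}$.

The proof in \cite{Del} starts from pointwise off-diagonal bounds on the
kernel of $S_N$, taken from \cite{Delin} in the $C^{1,1}$ case and from
\cite{BBS} in the analytic case. It cuts the forbidden region into thin
shells, estimates the interactions between them, runs an induction over the
shells and optimises their width. For more regular symbols there is another
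route, due to Kordyukov \cite{Kor} and adapted to Lipschitz symbols in
\cite[Section~4]{Del}. In the manner of Agmon \cite{Agm}, one pairs the
eigenvalue equation with $e^{2\psi}u$ for a weight $\psi$. One then bounds the
commutators of $S_N$ with $e^{2\psi}$ and with $f$, through resolvent
integrals or kernel estimates. This gives the rate $\exp(-c\sqrt N)$, but the
bound on $[f,S_N]$ uses the regularity of $f$. (When both the symbol and the
metric are analytic, the rate is $\exp(-cN)$ \cite{DelAn}.)

We keep the pairing with $e^{2\psi}u$ from these works and dispense with
$S_N$. By \eqref{eq:eigen}, we are free to subtract \emph{any} holomorphic
section from $e^{2\psi}u$, and a well-chosen one leaves a remainder that is
small in the right weighted norm. The choice is a form of the twisting trick
of Berndtsson and Charpentier \cite{BC}, and its justification takes three
lines. The symbol is never differentiated or commuted with anything.

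When $f$ is Lipschitz, one can pair with $(f-\lambda)e^{2\psi}u$ instead. This
gives the next two results, which contain Theorems~2 and~3 of \cite{Del}.

\begin{theorem}\label{thm:lip}
  Let $f$ be real and Lipschitz, with $|\nabla f|\leq\ell$ for some $\ell>0$.
  Let $N\geq N_0$ and let $u$ be a normalised eigenfunction of $T_N(f)$ with
  eigenvalue $\lambda$. Then, with $V=\{|f-\lambda|<6A\ell N^{-1/2}\}$,
  \[
    \int_M\exp\left(\frac{\sqrt N}{4A}\dist(x,V)\right)|u(x)|^2\dd x\leq2.
  \]
\end{theorem}

\begin{theorem}\label{thm:low}
  Let $f\in C^{1,1}(M,\R)$ be non-negative and let $C_0>0$. There are $C,c>0$
  such that, for all $N$, every normalised eigenfunction $u$ of $T_N(f)$ with
  eigenvalue $\lambda\leq C_0N^{-1}$ satisfies
  \[
    \int_Me^{c\sqrt{Nf(x)}}|u(x)|^2\dd x\leq C.
  \]
  In particular,
  $\|u\|^2_{L^2(\{f\geq N^{-1+\delta}\})}\leq C\exp(-cN^{\delta/2})$ for all
  $\delta>0$.
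\end{theorem}

Section~\ref{sec:dbar} recalls the H\"ormander inequality and inserts a weight
in it. Section~\ref{sec:bounded} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:Del}; these two sections are the whole proof of the main
result. Theorems~\ref{thm:lip} and~\ref{thm:low} are proved in
Section~\ref{sec:lip}, and Section~\ref{sec:spin} deduces the estimate of
\cite{Del} for spin systems.

\section{Approximation by holomorphic sections}\label{sec:dbar}

\subsection{The spectral gap}

We use one result from the literature, the basic $L^2$ existence theorem for
$\dbar$ \cite{Hor}, in the following form
\cite[Corollary~5.3]{Dem}. \emph{Let $\omega_0$ be a smooth K\"ahler form on
the compact manifold $M$. Let $F$ be a holomorphic line bundle with a
continuous Hermitian metric such that $i\Theta(F)\geq\kappa\omega_0$ in the
sense of currents, where $\kappa>0$. Then every $\dbar$-closed $L^2$ form
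$\eta$ of type $(0,1)$ with values in $K_M\otimes F$ can be written
$\eta=\dbar w$ with $\|w\|^2\leq\kappa^{-1}\|\eta\|^2$, the norms being taken
with respect to $\omega_0$.} Here $K_M$ is the canonical bundle. We only need
the standard consequence below, which involves neither weights nor distances.

\begin{prop}[H\"ormander inequality]\label{prop:gap}
  There are $A>0$ and $N_0$ such that, for $N\geq N_0$, every Lipschitz
  section $v$ of $L^{\otimes N}$ orthogonal to $\HN$ satisfies
  \[
    \|v\|\leq AN^{-1/2}\|\dbar v\|.
  \]
\end{prop}

\begin{proof}
  Fix a smooth K\"ahler form $\omega_0$. By compactness it is comparable to
  $\omega$, so the two forms define equivalent norms, uniformly in $N$. The
  bundle $F=L^{\otimes N}\otimes K_M^{-1}$ has curvature
  $2\pi N\omega+\Ric(\omega_0)$, which is at least $\kappa_0N\omega_0$ for
  some $\kappa_0>0$ and all large $N$. Hence there is $w$ with
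  $\dbar w=\dbar v$ and $\|w\|\leq AN^{-1/2}\|\dbar v\|$. Since $w-v$ is
  holomorphic, it is orthogonal to $v$, so $\|v\|\leq\|w\|$.
\end{proof}

\begin{rem}\label{rem:ricci}
  If $\omega$ is smooth and $\Ric(\omega)\geq0$, take $\omega_0=\omega$ and
  $\kappa=2\pi N$. Then $N_0=1$ and $A=(2\pi)^{-1/2}$, whatever the dimension.
\end{rem}

\subsection{Inserting a weight}

Bounds on derivatives of Lipschitz functions are meant almost everywhere.
Recall that $|\dbar\psi|\leq|\nabla\psi|$ for real $\psi$.

\begin{lem}\label{lem:weight}
  Let $N\geq N_0$, and let $\psi$ be a real Lipschitz function with
  $|\nabla\psi|\leq\sqrt N/(2A)$. For every Lipschitz section $s$ of
  $L^{\otimes N}$ there is $\sigma\in\HN$ such that
  \[
    \|e^{-\psi}(s-\sigma)\|\leq2AN^{-1/2}\|e^{-\psi}\dbar s\|.
  \]
\end{lem}

\begin{proof}
  Let $\sigma$ be the orthogonal projection of $s$ onto $\HN$ for the scalar
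  product $\langle e^{-\psi}\cdot,\cdot\rangle$. Then $v=e^{-\psi}(s-\sigma)$
  is orthogonal to $\HN$ for $\langle\cdot,\cdot\rangle$, and
  $\dbar v=e^{-\psi}\dbar s-v\,\dbar\psi$. Proposition~\ref{prop:gap} gives
  $\|v\|\leq AN^{-1/2}\|e^{-\psi}\dbar s\|+\frac12\|v\|$.
\end{proof}

Estimates of this type go back to Donnelly and Fefferman \cite{DF}, and one of
them underlies the kernel bounds of \cite{Delin}. The idea of moving a weight
across the orthogonality relation and absorbing the resulting error is that of
\cite{BC}.

\section{Decay of eigenfunctions for bounded symbols}\label{sec:bounded}

{\bfseries Proof of Theorem~\ref{thm:main}.}
Write $g=f-\lambda$. By \eqref{eq:eigen} one has $\int_Mg|u|^2=0$, so $U$ is
not empty. Set
\[
  \psi=t\dist(\cdot,U),\qquad t=\frac{1}{6A}\sqrt{\frac{N\epsilon}{K}}.
\]
Then $|\nabla\psi|\leq t\leq\sqrt N/(2A)$. We apply Lemma~\ref{lem:weight} to
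$s=e^{2\psi}u$. Since $u$ is holomorphic,
$e^{-\psi}\dbar s=2e^{\psi}u\,\dbar\psi$. We obtain $\sigma\in\HN$ such that
$v=e^{-\psi}(s-\sigma)$ satisfies
\[
  \|v\|\leq4AtN^{-1/2}\|e^\psi u\|
  =\frac23\sqrt{\frac{\epsilon}{K}}\,\|e^\psi u\|.
\]
By \eqref{eq:eigen},
\[
  \int_Mg\,|e^\psi u|^2=\langle gu,s\rangle=\langle gu,s-\sigma\rangle
  =\langle g\,e^\psi u,v\rangle.
\]
Using $2|e^\psi u|\,|v|\leq|e^\psi u|^2+|v|^2$ and $|g|\leq K$, we deduce
\begin{equation}\label{eq:agmon}
  \int_M(2g-|g|)\,|e^\psi u|^2\leq K\|v\|^2
  \leq\frac{\epsilon}{2}\|e^\psi u\|^2.
\end{equation}
Outside $U$ one has $2g-|g|=g\geq\epsilon$. On $U$ one has
$2g-|g|\geq-3K\geq\epsilon-4K$, and $\psi=0$. Since $\|u\|=1$, the left-hand
side of \eqref{eq:agmon} is therefore at least $\epsilon\|e^\psi u\|^2-4K$.
Hence $\|e^\psi u\|^2\leq8K/\epsilon$, which is the claim.\qed

\medskip

{\bfseries Proof of Corollary~\ref{cor:Del}.}
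Take $K=1+2\|f\|_{L^\infty}$, $C=8K$ and $c=1/(3AK)$. As
$|\lambda|\leq\|f\|_{L^\infty}$, one has $\|f-\lambda\|_{L^\infty}\leq K$. If
$\epsilon>K$, then $\{f\leq\lambda+\epsilon\}$ is dense and $W$ is empty.
Otherwise Theorem~\ref{thm:main} applies. Since $\dist(\cdot,U)>\epsilon$ on
$W$ and $\epsilon/K\leq1$, it gives
\[
  \|u\|^2_{L^2(W)}
  \leq\frac{8K}{\epsilon}
  \exp\left(-\frac{1}{3A}\sqrt{\frac{N\epsilon^3}{K}}\right)
  \leq\frac{C}{\epsilon}\exp\left(-c(N\epsilon^4)^{1/2}\right).
\]
Finally, $N\epsilon^4\geq1$ by the hypothesis on $\epsilon$, and
$\frac{\alpha}{2\alpha+1}\leq\frac12$.\qed

\section{Sharper localisation for Lipschitz symbols}\label{sec:lip}

Theorems~\ref{thm:lip} and~\ref{thm:low} correspond to two choices of weight
in one inequality.

\begin{prop}\label{prop:lip}
  Let $N\geq N_0$, and let $f$ and $\psi$ be real Lipschitz functions with
  $|\nabla\psi|\leq\sqrt N/(8A)$. If $u\in\HN$ and $T_N(f)u=\lambda u$, then
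  \[
    \int_M(f-\lambda)^2|e^\psi u|^2
    \leq\frac{16A^2}{N}\int_M|\nabla f|^2|e^\psi u|^2.
  \]
\end{prop}

\begin{proof}
  Let $g=f-\lambda$, and let $\sigma$ be given by Lemma~\ref{lem:weight} for
  $s=ge^{2\psi}u$. By \eqref{eq:eigen}, the sections $e^{-\psi}s=ge^\psi u$
  and $e^{-\psi}\sigma$ are orthogonal. Hence
  \begin{align*}
    \|ge^\psi u\|\leq\|e^{-\psi}(s-\sigma)\|
    &\leq2AN^{-1/2}\|(\dbar f+2g\,\dbar\psi)e^\psi u\|\\
    &\leq2AN^{-1/2}\big\||\nabla f|e^\psi u\big\|+\tfrac12\|ge^\psi u\|.
  \end{align*}
  It remains to absorb the last term and take squares.
\end{proof}

{\bfseries Proof of Theorem~\ref{thm:lip}.}
Let $b=16A^2\ell^2/N$, so that $(f-\lambda)^2\geq2b$ outside $V$.
Proposition~\ref{prop:lip} with $\psi=0$ shows that $V$ is not empty. Now take
$\psi=\frac{\sqrt N}{8A}\dist(\cdot,V)$, which vanishes on $V$. Then
\[
  2b\left(\|e^\psi u\|^2-1\right)\leq\int_M(f-\lambda)^2|e^\psi u|^2
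  \leq b\|e^\psi u\|^2,
\]
so that $\|e^\psi u\|^2\leq2$.\qed

\medskip

In particular, the mass of $u$ at distance more than $\epsilon$ from
$\{f\leq\lambda+6A\ell N^{-1/2}\}$ is at most $2\exp(-\epsilon\sqrt N/(4A))$.
This is \cite[Theorem~2]{Del} with a constant in place of the prefactor
$CN^{1/2}$. The finitely many $N<N_0$ only affect that constant, because $M$
has finite diameter.

\medskip

{\bfseries Proof of Theorem~\ref{thm:low}.}
We may assume $N\geq N_0$, up to increasing $C$. We first recall the classical
inequality $|\nabla f|^2\leq Bf$, valid for some $B>0$. Indeed, along any
unit-speed geodesic $\gamma$ of a fixed smooth metric, Taylor's formula gives
$0\leq f(\gamma(0))+\tau(f\circ\gamma)'(0)+B_0\tau^2$ for all $\tau\in\R$,
with a uniform $B_0$, and the discriminant must be non-positive. It follows
that $\sqrt f=\lim_{r\to0^+}\sqrt{f+r}$ is Lipschitz, with
$|\nabla\sqrt f|\leq\sqrt B/2$.

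Let $\phi=Nf$ and $c=1/(2A\sqrt B)$. The weight $\psi=\frac c2\sqrt\phi$ is
admissible in Proposition~\ref{prop:lip}. Since
$N^2(f-\lambda)^2\geq\phi^2-2C_0\phi$, we obtain
\[
  \int_M\phi(\phi-R)\,e^{c\sqrt\phi}|u|^2\leq0,\qquad R=2C_0+16A^2B.
\]
Now $\phi(\phi-R)\geq1-(1+R^2/4)\one_{\{\phi<R+1\}}$, and therefore
$\int_Me^{c\sqrt\phi}|u|^2\leq(1+R^2/4)e^{c\sqrt{R+1}}$.\qed

\section{Application: spin systems}\label{sec:spin}

Let $M=(\Sph^2)^d$, each factor being a round sphere of area $1$. The Ricci
curvature is positive, so by Remark~\ref{rem:ricci} Theorem~\ref{thm:lip}
holds with $N_0=1$ and $A=(2\pi)^{-1/2}$ for every $d$. Taking
$\ell=C_0\sqrt d$ gives the following.

\begin{prop}
  Let $N,d\geq1$, and let $f$ be a real Lipschitz function on $(\Sph^2)^d$
  with $|\nabla f|\leq C_0\sqrt d$, where $C_0>0$. If $u$ is a normalised
  eigenfunction of $T_N(f)$ with eigenvalue $\lambda$, then
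  \[
    \int_{(\Sph^2)^d}e^{\frac{\sqrt N}{4A}\dist(x,V)}|u(x)|^2\dd x\leq2,
    \qquad V=\left\{|f-\lambda|<6AC_0\sqrt{d/N}\right\}.
  \]
\end{prop}

A \emph{tame spin system} in the sense of \cite{Del} is a sum of interactions
taken from a fixed finite list of $C^2$ functions, in which each sphere occurs
in a bounded number of terms. Its gradient along each sphere is bounded, so
the hypothesis holds with $C_0$ independent of $d$. Theorem~4 of \cite{Del} is
a bound of the same form, for large $d$, with the wider window
$N^{-1/4}d^{3/4}$ in place of $\sqrt{d/N}$ and the slower rate $\sqrt{N/d}$ in
place of $\sqrt N$. It is thus a consequence of the proposition.

\end{document}
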